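\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\cO{{\mathcal O}}
\def\1{\mathbf 1}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Degrees of a polynomial automorphism]{A polynomial automorphism of affine four-space with nonrecursive degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a polynomial automorphism of affine four-space, defined over any field, whose degree sequence satisfies no linear recurrence, even with polynomial coefficients. No iterate of this automorphism becomes algebraically stable after blowing up projective space. Both phenomena occur in every dimension at least four, and neither occurs in dimension two.
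\end{abstract}

\maketitle

\section*{Introduction}
A basic invariant of a rational selfmap $f$ of $\P^d$ is the sequence of degrees $\deg f^n$ of its iterates. This sequence is easiest to understand when $f$ can be made \emph{algebraically stable} in the sense of Forn{\ae}ss and Sibony~\cite{FS,Sibony}, which means that pullback of divisor classes commutes with iteration. If $f$ is stable on a smooth projective variety $X$ with a birational morphism $X\to\P^d$, then the degrees are matrix coefficients of the powers of one matrix, so they satisfy a linear recurrence.

In the plane the picture is well understood. Every birational map becomes stable after finitely many blowups~\cite{DF}. The degrees of a polynomial automorphism satisfy a linear recurrence~\cite{FM,Furter}, and by a theorem of Favre and Jonsson~\cite{FJ} so do the degrees of any polynomial selfmap of $\C^2$. For rational maps in general, the recurrence predicted by Bellon and Viallet~\cite{BV} need not exist. The first counterexamples were monomial maps~\cite{Favre,HP,BK}, and there are even birational maps of $\P^3$ with transcendental dynamical degree~\cite{BDJK}. These birational examples contract hypersurfaces of affine space, and this leaves open what happens for polynomial automorphisms.

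In this paper we show that the two-dimensional theorems fail for polynomial automorphisms from dimension four on. Let $k$ be an algebraically closed field of any characteristic, let $d\ge4$, and use coordinates $x_0,x_1,x_2,x_3$ and $y=(y_1,\dots,y_{d-4})$ on $\A^d$. Throughout, $f$ denotes the automorphism
\begin{equation}\label{eq:f}
 f(x_0,x_1,x_2,x_3,y)=\bigl(x_1,\ x_2,\ x_3,\ x_0+x_1^{16}x_3^2(x_3+x_2^4),\ y\bigr).
\end{equation}
For $d=4$ it is a shift-like map in the sense of~\cite{BP}.

\begin{thmA}
For every $N\ge1$, the sequence $(\deg f^{Nn})_{n\ge0}$ satisfies no nontrivial linear recurrence with coefficients in $\C[n]$, not even for large $n$. In fact
\[
 \deg f^n=c\,4^n+2^nF(n\rho),\qquad
 \rho=\frac{3\beta-\pi}{11\beta-4\pi}\notin\Q,\qquad
 \beta=\arccos(-1/4),
\]
where $c>0$ and $F$ is a continuous function on $\R/\Z$ that is not a trigonometric polynomial.
\end{thmA}

Thus the series $\sum_n\deg(f^n)z^n$ is neither rational, algebraic nor $D$-finite. The obstruction to stability persists on singular varieties, including those that are not $\Q$-factorial.

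\begin{thmB}
Let $X$ be a normal projective variety with a birational morphism $X\to\P^d$. Then no iterate $f^N$, $N\ge1$, is algebraically stable on $X$.
\end{thmB}

We know of no earlier published example of a polynomial automorphism with either property. Both theorems refer to the given embedding $\A^d\subset\P^d$, and this is unavoidable:

\begin{thmC}
Let $d=4$.
\begin{enumerate}
\item[(a)] The map $f$ is algebraically stable on the weighted projective space $\P(1,1,4,16,64)$.
\item[(b)] There is a polynomial automorphism $g$ such that $\deg(g^{-1}f^ng)=4^{n+3}$ for all $n\ge1$.
\end{enumerate}
\end{thmC}

Hence a polynomial automorphism can be stable on one compactification of $\A^4$ and on no modification of another. Moreover, the existence of a linear recurrence for the degrees is not invariant under conjugation in $\operatorname{Aut}(\A^4)$. We stress two limits of our results. We do not produce an automorphism that is unstable on \emph{every} birational model, and we say nothing about dimension three.

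Theorem~A should be compared with the general results on degree growth. Dang and Favre~\cite{DaF} proved that $\deg f^n=c\lambda_1^n+O(\lambda^n)$ for some $\lambda<\lambda_1$ whenever the dynamical degrees satisfy $\lambda_1^2>\lambda_2$. Recently Hu~\cite{Hu} showed that $\deg f^n$ always agrees with $\lambda_1^n$ up to a polynomial factor. In our example the leading term is as regular as possible, and the irregularity lies in the second term.

\medskip
The proofs rest on a piecewise linear model for the degrees. The polynomial $x_1^{16}x_3^2(x_3+x_2^4)$ is homogeneous for the weights that describe the leading growth $4^n$. Which of its two monomials has the larger degree along an orbit is therefore decided by lower order terms. These evolve under a piecewise linear homeomorphism $T$ of $\R^2$, and the exponents in~\eqref{eq:f} are chosen so that $T$ is conjugate to an irrational rotation.

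Irrational rotations were first used to obstruct stability by Favre~\cite{Favre}, for monomial maps. Our $T$ belongs to a family studied by Lagarias and Rains~\cite{LR}. They found that such a map has an invariant curve made of conic arcs when its two break rays lie on one orbit. We use their mechanism, but verify what we need directly.

For Theorem~B we show that stability would force the leading coefficient of a weighted degree sequence to be an affine function of the weights on some open set. On toric varieties, the corresponding link between stability and linearity on cones is the criterion of Jonsson and Wulcan~\cite{JW} and Lin~\cite{Lin}. Here $X$ is not toric, and we control it with an expansion in the style of MacLane's key polynomials~\cite{ML}.

The paper is organized as follows. Section~\ref{sec:models} recalls stability and proves a finiteness property of stable models. Section~\ref{sec:rot} is concerned with the map $T$. Theorems~A,~B and~C are proved in Sections~\ref{sec:A},~\ref{sec:B} and~\ref{sec:C}, respectively.

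\section{Models and stability}\label{sec:models}
Let $K$ be the function field of $\A^d$. A \emph{model} is a normal projective variety $X$ together with an identification of its function field with $K$.

\subsection{Valuations and centers}
Valuations on $K$ are real-valued and trivial on $k$. A valuation $v$ has a \emph{center} $c_X(v)$ on every model $X$. This is the unique point $c$ of the scheme $X$ such that $v\ge0$ on $\cO_{X,c}$ and $v>0$ on its maximal ideal.

If $g$ is a birational selfmap, we define $g_*v$ by $(g_*v)(\varphi)=v(\varphi\circ g)$. When $g$ is regular at $c_X(v)$ we have
\begin{equation}\label{eq:center}
 c_X(g_*v)=g(c_X(v)).
\end{equation}
A prime divisor $E\subset X$ defines a valuation $\ord_E$. The valuation $-\deg$ is the order along the hyperplane at infinity of $\P^d$. It is therefore of the form $\ord_E$ on every model that admits a birational morphism to $\P^d$.

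\subsection{Stability}
We say that $g$ is \emph{algebraically stable} on $X$ if $g$ is regular at $c_X(g^n_*\ord_E)$ for every prime divisor $E\subset X$ and every $n\ge0$. In other words, no hypersurface is ever mapped into the indeterminacy set. This definition makes sense on any model. It is implied by the cohomological definition whenever the latter applies, as the following standard lemma shows.

\begin{lma}
Assume that $X$ is $\Q$-factorial and that $(g^n)^*=(g^*)^n$ on numerical classes of divisors for all $n$. Then $g$ is algebraically stable on $X$.
\end{lma}
\begin{proof}
Take a very ample divisor $H$ such that $g^*H$ is Cartier. Let $\mathfrak b$ be the base ideal of the pullback of the linear system $|H|$. Its zero set is the indeterminacy set of $g$, and $(g_*v)(H)=v(g^*H)-v(\mathfrak b)$ for every valuation $v$. Hence
\[
 (g^n)^*(g^*H)-(g^{n+1})^*H=\sum_E\,(g^n_*\ord_E)(\mathfrak b)\,E .
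\]
This divisor is effective and numerically trivial, so it is zero.
\end{proof}

\subsection{A finiteness property}
Embed a model $X$ in $\P^M$, not inside a hyperplane. The resulting rational map $\A^d\dashrightarrow\P^M$ can be written as $[Q_0:\dots:Q_M]$, where the $Q_i$ are nonzero polynomials without common factor.

\begin{prop}\label{prop:finite}
Let $g$ be a polynomial automorphism, and let $c\in X$ be a point at which $g^j$ is regular for every $j\ge0$. Then there are $\varphi_1,\dots,\varphi_r\in K^*$ and integers $m_{jl}$ such that
\[
 \min_i v(Q_i\circ g^j)=\sum_{l=1}^r m_{jl}\,v(\varphi_l)
\]
for all $j\ge0$ and all valuations $v$ with center $c$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of prime divisors $E\subset X$ such that $\ord_E$ is not the order of vanishing along a hypersurface of $\A^d$. Since $X$ and $\A^d$ have a common dense open subset, $\Sigma$ is finite. Let $G\subset K^*$ be the group of functions that have order zero along every prime divisor through $c$ that is not in $\Sigma$. As $\cO_{X,c}$ is normal, $G/\cO_{X,c}^*$ embeds in $\Z^\Sigma$. Let $\varphi_1,\dots,\varphi_r\in G$ generate this quotient.

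Since $g^j$ is regular at $c$, one of the polynomials $Q_i\circ g^j$, say $u_j$, satisfies $(Q_i\circ g^j)/u_j\in\cO_{X,c}$ for all $i$. Thus $v(u_j)=\min_iv(Q_i\circ g^j)$ whenever $v\ge0$ on $\cO_{X,c}$.

The polynomials $Q_i\circ g^j$ have no common factor, because $g$ is an automorphism. Taking $v=\ord_E$ for $E\ni c$, $E\notin\Sigma$, we see that $u_j\in G$. So $u_j$ is a monomial in the $\varphi_l$ times a unit of $\cO_{X,c}$. A valuation with center $c$ vanishes on these units.
\end{proof}

\section{A piecewise linear rotation}\label{sec:rot}
Define $T:\R^2\to\R^2$ by
\begin{equation}\label{eq:T}
 T(u,v)=\bigl(v,\ -u-v+\tfrac12\max(v,0)\bigr).
\end{equation}
This map commutes with positive dilations and is linear on each of the half-planes $\pm v\ge0$.

\subsection{An invariant curve}
Let $\beta,\gamma\in(0,\pi)$ be given by $\cos\beta=-1/4$ and $\gamma=2\beta-\pi$. Then $\cos\gamma=7/8$ and
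\begin{equation}\label{eq:sines}
 \sin\beta=\frac{\sqrt{15}}4,\qquad \sin\gamma=\frac{\sqrt{15}}8,\qquad
 \sin(\beta+\gamma)=\frac{3\sqrt{15}}{16}.
\end{equation}
In particular $\beta+\gamma<\pi$. Put
\[
 \theta=\beta+\gamma=3\beta-\pi,\qquad \Theta=3\beta+4\gamma=11\beta-4\pi,\qquad \rho=\theta/\Theta .
\]
The number $2\cos\beta=-1/2$ is not an algebraic integer, so $\beta/\pi$ is irrational. Since the vectors $(3,-1)$ and $(11,-4)$ are not proportional, $\rho$ is irrational too.

\begin{prop}\label{prop:rot}
There is a continuous map $\Gamma:\R/\Theta\Z\to\R^2\setminus\{0\}$ that meets each ray from the origin exactly once and satisfies
\[
 T(\Gamma(t))=\Gamma(t-\theta)\quad\text{for all $t$.}
\]
\end{prop}
\begin{proof}
Let $p_0=(-1,0)$ and $p_{i+1}=T(p_i)$. The table lists $p_0,\dots,p_6$ in counterclockwise order and assigns a parameter $t_i$ to each of them.
\[
\begin{array}{c|ccccccc}
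 i&5&1&4&0&3&6&2\\ \hline
 p_i&(1,0)&(0,1)&(-\frac12,1)&(-1,0)&(-\frac12,-\frac12)&(0,-1)&(1,-\frac12)\\[2pt]
 t_i&0&\beta&\beta+\gamma&2\beta+\gamma&2\beta+2\gamma&2\beta+3\gamma&3\beta+3\gamma
\end{array}
\]
Note that $t_{i+1}\equiv t_i-\theta\pmod\Theta$ for $0\le i\le5$.

The five parameters $t_1,\dots,t_5$ cut $\R/\Theta\Z$ into five intervals, each of length less than $\pi$. On each of them let $\Gamma$ be the unique solution of $\Gamma''=-\Gamma$ that takes the value $p_i$ at an endpoint $t_i$. Explicitly, on an interval of length $\omega$ with endpoint values $p,q$, the value at distance $\tau$ from the first endpoint is
\[
 \frac{\sin(\omega-\tau)\,p+\sin(\tau)\,q}{\sin\omega}.
\]
This arc meets each ray of the sector spanned by $p$ and $q$ exactly once. By~\eqref{eq:sines},
\[
 \Gamma(t_0)=\tfrac23p_4+\tfrac43p_3=p_0,\qquad
 \Gamma(t_6)=\tfrac43p_3+\tfrac23p_2=p_6 .
\]
Hence $\Gamma(t_i)=p_i$ for $0\le i\le6$.

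Now cut the circle at the six parameters $t_0,\dots,t_5$, and let $I$ be one of the resulting intervals. The arc $\Gamma(I)$ lies in one of the half-planes $\pm v\ge0$, since $p_0$ and $p_5$ are the two points of $\Gamma$ on the line $v=0$. So $T\circ\Gamma$ solves the equation $Y''=-Y$ on $I$.

The translate $I-\theta$ is one of the intervals cut out by $t_1,\dots,t_6$, so $\Gamma(\cdot-\theta)$ solves the same equation on $I$. The two solutions agree at the endpoints of $I$, and $I$ has length less than $\pi$. They are therefore equal.
\end{proof}

\subsection{Fourier coefficients}
Let $\phi$ be the first coordinate of $\Gamma$. By~\eqref{eq:T}, the second coordinate of $\Gamma(t)$ is $\phi(t-\theta)$, and
\begin{equation}\label{eq:phi}
 \phi(t)+\phi(t-\theta)+\phi(t-2\theta)=\tfrac12\max\bigl(\phi(t-\theta),0\bigr).
\end{equation}
Define a continuous function on $\R/\Theta\Z$ by
\begin{equation}\label{eq:G}
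 G(t)=-\sum_{j\ge0}2^{-j-2}\phi(t-j\theta).
\end{equation}

\begin{lma}\label{lma:fourier}
The function $G$ has infinitely many nonzero Fourier coefficients.
\end{lma}
\begin{proof}
Otherwise $G$ is real analytic, and so is $\phi(t)=2G(t-\theta)-4G(t)$. By~\eqref{eq:phi}, the function $\max(\phi,0)$ is then real analytic. This is impossible, since $\phi$ takes both signs.
\end{proof}

\section{Degree growth -- Proof of Theorem A}\label{sec:A}
Write $P(a,b,c)=a^{16}c^2(c+b^4)$ and $x_n=x_0\circ f^n$ for $n\ge0$. This agrees with the notation for the coordinates. We have $f^n=(x_n,x_{n+1},x_{n+2},x_{n+3},y)$ and
\begin{equation}\label{eq:xrec}
 x_{n+3}=x_{n-1}+P(x_n,x_{n+1},x_{n+2})\qquad(n\ge1).
\end{equation}

\subsection{Weighted degrees}
Let $w$ be a weighted degree with positive weights, with respect to some system of polynomial coordinates on $\A^d$. Denote by $\bar x_n$ the leading form of $x_n$, and put $a_n=w(x_n)$.

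\begin{lma}\label{lma:rec}
Assume that $a_{i-1}<16a_i$ for $i=1,2,3$, and that $\bar x_1,\bar x_2,\bar x_3$ are algebraically independent. Then for every $n\ge1$ the forms $\bar x_n,\bar x_{n+1},\bar x_{n+2}$ are algebraically independent elements of $k[\bar x_1,\bar x_2,\bar x_3]$, and
\begin{equation}\label{eq:arec}
 a_{n+3}=16a_n+2a_{n+2}+\max(a_{n+2},4a_{n+1}).
\end{equation}
\end{lma}
\begin{proof}
We use induction on $n$. By independence, $P(x_n,x_{n+1},x_{n+2})$ has leading form $\bar x_n^{16}\bar x_{n+2}^2L$, where $L$ is $\bar x_{n+2}$, $\bar x_{n+1}^4$ or their sum. Its degree is the right-hand side of~\eqref{eq:arec}.

We have $a_{n-1}<16a_n$. This holds by assumption if $n\le3$, and otherwise because $a_n>2a_{n-1}$ by an earlier instance of~\eqref{eq:arec}. So the term $x_{n-1}$ in~\eqref{eq:xrec} has smaller degree, which gives~\eqref{eq:arec} and $\bar x_{n+3}=\bar x_n^{16}\bar x_{n+2}^2L$. The last equation shows that $\bar x_n$ is algebraic over $k(\bar x_{n+1},\bar x_{n+2},\bar x_{n+3})$. These three forms are therefore independent.
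\end{proof}

For $s=(s_1,s_2,s_3)$ in the cube $\Omega=(\frac12,2)^3$, let $\deg_s$ be the weighted degree in which $x_i$ has weight $s_i$ for $i=1,2,3$, while $x_0$ and the $y_j$ have weight $1$. We extend it to $K^*$, so that $v_s=-\deg_s$ is a valuation. Lemma~\ref{lma:rec} applies to $\deg_s$, and we write $a_n(s)=\deg_sx_n$. The ordinary degree corresponds to $s=\1=(1,1,1)$, and
\begin{equation}\label{eq:deg}
 \deg f^n=a_{n+3}(\1).
\end{equation}

\subsection{Asymptotics}
Put $b_n=4^{-n}a_n$, $e_n=a_{n+1}-4a_n$ and $\varepsilon_n=2^{-n}e_n$. For $n\ge1$, equation~\eqref{eq:arec} can be rewritten in the two forms
\begin{align}
 b_{n+3}&=\tfrac14b_n+\tfrac12b_{n+2}+\tfrac14\max(b_{n+1},b_{n+2}),\label{eq:brec}\\
 e_{n+2}&=-4e_n-2e_{n+1}+\max(e_{n+1},0).\label{eq:erec}
\end{align}
The second one says that $(\varepsilon_{n+1},\varepsilon_{n+2})=T(\varepsilon_n,\varepsilon_{n+1})$. We have $e_1=s_2-4s_1\ne0$ on $\Omega$. By Proposition~\ref{prop:rot} there are thus $r=r(s)>0$ and $\tau=\tau(s)$ such that
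\begin{equation}\label{eq:orbit}
 (\varepsilon_n,\varepsilon_{n+1})=r\,\Gamma(\tau-n\theta)\qquad(n\ge1).
\end{equation}

\begin{lma}\label{lma:asymp}
For $s\in\Omega$ the limit $C(s)=\lim b_n(s)$ exists and is positive, and
\[
 a_n(s)=C(s)\,4^n+r\,2^nG(\tau-n\theta)\qquad(n\ge1).
\]
\end{lma}
\begin{proof}
We have $b_{n+1}-b_n=4^{-n-1}e_n$ and $e_n=r2^n\phi(\tau-n\theta)$. So the limit exists, and $a_n=C4^n-\sum_{j\ge0}4^{-j-1}e_{n+j}$. By~\eqref{eq:G} this is the stated formula. By~\eqref{eq:brec}, the minimum of three consecutive terms $b_n$ is nondecreasing in $n\ge1$. Hence $C(s)>0$.
\end{proof}

\subsection{Proof of Theorem A}
By~\eqref{eq:deg} and Lemma~\ref{lma:asymp}, we have $\deg f^n=c4^n+2^nF(n\rho)$ with
\[
 c=64\,C(\1),\qquad F(t)=8r(\1)\,G\bigl(\tau(\1)-3\theta-\Theta t\bigr).
\]
By Lemma~\ref{lma:fourier}, $F$ is not a trigonometric polynomial.

Suppose that $\sum_{j=0}^Jq_j(n)\deg f^{N(n+j)}=0$ for all large $n$, where $q_j\in\C[n]$ are not all zero. The terms of size $4^{Nn}$ must cancel, so the polynomial $\sum_j4^{Nj}q_j$ vanishes identically. What remains is
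\[
 \sum_jq_j(n)\,2^{Nj}F(Nn\rho+Nj\rho)=0\qquad\text{for large $n$.}
\]
Let $D$ be the largest degree of the $q_j$, and let $c_j$ be the coefficient of $n^D$ in $q_j$. Given $t\in\R/\Z$, divide by $n^D$ and let $n\to\infty$ along a sequence with $Nn\rho\to t$. Such a sequence exists since $\rho$ is irrational. We obtain
\[
 \sum_jc_j2^{Nj}F(t+Nj\rho)=0\qquad\text{for all $t$.}
\]
Hence, whenever the $m$th Fourier coefficient of $F$ is nonzero, $2^Ne^{2\pi imN\rho}$ is a root of the nonzero polynomial $\sum_jc_jz^j$. These numbers are distinct for distinct $m$. So $F$ is a trigonometric polynomial, a contradiction.\qed

\begin{ex}
For $s=\1$, the recurrence~\eqref{eq:arec} gives
\[
 \deg f^n=1,\ 22,\ 82,\ 268,\ 1216,\ 4960,\ 19168,\ 77632,\ \dots
\]
and $e_n=-3,\ -3,\ 18,\ -6,\ -60,\ 144,\ 96,\ -672,\ 960,\ \dots$. The sign of $e_{n+1}$ tells which monomial of $P$ determines the degree of $x_{n+3}$. By~\eqref{eq:orbit}, these signs code a rotation with rotation number $\rho\approx0.311$.
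\end{ex}

\section{Stabilization -- Proof of Theorem B}\label{sec:B}
We will apply Proposition~\ref{prop:finite} to the valuations $f^n_*v_s$, with $n$ fixed and $s$ close to $\1$. For this we need to know that they have a common center, and that the function $C$ is nowhere affine. We begin with the second point.

\subsection{The leading coefficient}
\begin{lma}\label{lma:convex}
The function $C$ is not affine on any nonempty open subset of $\Omega$.
\end{lma}
\begin{proof}
Let $U\subset\Omega$ be nonempty, open and convex. The map $s\mapsto(\varepsilon_1,\varepsilon_2)$ is linear and surjective. So the image of $U$ meets the ray through $\Gamma(t)$ for all $t$ in some open interval $I$. Since $\rho$ is irrational, $0\in I-j\theta$ for some $j\ge0$. The second coordinate of $\Gamma$ changes sign at $0$. It follows that $e_{j+2}$ takes both signs on $U$.

Let $m\ge2$ be minimal such that $e_m$ takes both signs on $U$. The maximum in~\eqref{eq:arec} equals $4a_{n+1}+\max(e_{n+1},0)$. Hence $a_1,\dots,a_{m+1}$ are affine on $U$, as are $e_m$ and $a_{m+2}-\max(e_m,0)$. Pick $s',s''\in U$ with $e_m(s')<0<e_m(s'')$, let $s$ be their midpoint, and set
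\[
 \delta_n=b_n(s')+b_n(s'')-2b_n(s).
\]
Then $\delta_n=0$ for $1\le n\le m+1$, and $\delta_{m+2}>0$.

At $s'$ and $s''$, bound the maximum in~\eqref{eq:brec} from below by the entry that attains it at $s$. This yields
\[
 \delta_{n+3}\ge\tfrac14\delta_n+\tfrac12\delta_{n+2}+\tfrac14\min(\delta_{n+1},\delta_{n+2}).
\]
So all $\delta_n$ are nonnegative, and $\delta_{m+2},\delta_{m+3},\delta_{m+4}$ are positive. Moreover, the minimum of three consecutive terms is nondecreasing. Therefore $C(s')+C(s'')-2C(s)=\lim\delta_n>0$.
\end{proof}

\subsection{Initial forms}
Let $\wt$ be the weighted degree in which $x_0,x_1,x_2,x_3$ have weights $1,4,16,64$ and the $y_j$ have weight $0$. For a nonzero polynomial $Q$, let $\ini(Q)$ be its homogeneous part of highest weight, and let $\mu(Q)$ be the degree of $\ini(Q)$ in the variable $x_0$.

\begin{lma}\label{lma:initial}
We have $\mu(Q\circ f)\le\mu(Q)/16$. In particular, $\ini(Q\circ f^m)$ does not involve $x_0$ when $m$ is large.
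\end{lma}
\begin{proof}
The polynomial $R=x_3-P(x_0,x_1,x_2)$ is homogeneous of weight $64$ and satisfies $R\circ f=x_0$. There is a unique expansion
\[
 Q=\sum_jq_jR^j,\qquad q_j\in k[x_0,x_1,x_2,y],
\]
and it is compatible with the grading. So $\wt(Q)=\max_j(\wt(q_j)+64j)$. Let $\nu$ be the smallest index at which the maximum is attained. Then $R^\nu$ divides $\ini(Q)$. Since $R$ has degree $16$ in $x_0$, we get $16\nu\le\mu(Q)$.

On the other hand, $Q\circ f=\sum_jq_j(x_1,x_2,x_3,y)\,x_0^j$. The $j$th term of this sum has weight
\[
 4\wt(q_j)+j\le4\wt(Q)-255j,
\]
with equality for $j=\nu$. The terms with $j>\nu$ therefore do not contribute to $\ini(Q\circ f)$, and $\mu(Q\circ f)\le\nu$.
\end{proof}

\subsection{A common center}
Let $X\subset\P^M$ be a model, given by polynomials $Q_0,\dots,Q_M$ as in Section~\ref{sec:models}.

\begin{lma}\label{lma:center}
Fix $N\ge1$.
\begin{enumerate}
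\item[(i)] There is $\kappa>0$ such that $4^{-n}\max_i\deg_s(Q_i\circ f^n)\to\kappa\,C(s)$ for all $s\in\Omega$.
\item[(ii)] There are a multiple $n$ of $N$ and a neighborhood $U\subset\Omega$ of $\1$ such that the valuations $f^n_*v_s$, $s\in U$, all have the same center on $X$.
\end{enumerate}
\end{lma}
\begin{proof}
By Lemma~\ref{lma:initial} there is a multiple $m$ of $N$ such that $\mu(Q_i\circ f^m)=0$ for all $i$. Write
\[
 Q_i\circ f^m=\sum_{\alpha\in S}c_{i\alpha}(y)\,x^\alpha,\qquad
 x^\alpha=x_0^{\alpha_0}x_1^{\alpha_1}x_2^{\alpha_2}x_3^{\alpha_3},
\]
where $S$ is the finite set of exponents that occur for some $i$. Let $W$ be the largest weight of a monomial $x^\alpha$ with $\alpha\in S$, and let $S_W\subset S$ be the set of exponents of this weight. Then $\alpha_0=0$ for $\alpha\in S_W$. Also $W>0$, since the ratios of the $Q_i\circ f^m$ generate $K$.

By Lemma~\ref{lma:asymp},
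\begin{equation}\label{eq:ell}
 \ell_\alpha(l,s):=\deg_s(x^\alpha\circ f^l)=\sum_{j=0}^3\alpha_ja_{l+j}(s)=\wt(x^\alpha)\,C(s)\,4^l+O(2^l).
\end{equation}
By Lemma~\ref{lma:rec}, the leading forms of $x_{l+1},x_{l+2},x_{l+3}$ together with the $y_j$ are algebraically independent. So there is no cancellation of leading terms within the sum $\sum_{\alpha\in S_W}c_{i\alpha}(y)\,(x^\alpha\circ f^l)$. It follows that
\[
 \max_i\deg_s(Q_i\circ f^{m+l})=W\,C(s)\,4^l+O(2^l),
\]
which proves~(i) with $\kappa=4^{-m}W$.

For $\alpha\in S_W$, we substitute $a_{l+2}=4a_{l+1}+e_{l+1}$ and $a_{l+3}=16a_{l+1}+4e_{l+1}+e_{l+2}$ in~\eqref{eq:ell}. This gives
\[
 \ell_\alpha(l,s)=\tfrac14Wa_{l+1}+2^{l+1}\bigl((\alpha_2+4\alpha_3)\,\varepsilon_{l+1}+2\alpha_3\,\varepsilon_{l+2}\bigr).
\]
Distinct elements of $S_W$ give distinct linear forms in $(\varepsilon_{l+1},\varepsilon_{l+2})$. Choose $t$ such that these forms take distinct values at $\Gamma(t)$, and let $\alpha^*\in S_W$ give the largest value.

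Let $D$ bound the degrees of all the $c_{i\alpha}$. By~\eqref{eq:orbit} and the irrationality of $\rho$, at $s=\1$ the vector $(\varepsilon_{l+1},\varepsilon_{l+2})$ tends to $r(\1)\Gamma(t)$ along some sequence of multiples $l$ of $N$ tending to infinity. Using also~\eqref{eq:ell} for $\alpha\notin S_W$, we find a multiple $l$ of $N$ such that
\begin{equation}\label{eq:gap}
 \ell_{\alpha^*}(l,s)>\ell_\alpha(l,s)+D\qquad\text{for all }\alpha\in S\setminus\{\alpha^*\}
\end{equation}
holds at $s=\1$. By continuity, \eqref{eq:gap} holds for this $l$ on a neighborhood $U$ of $\1$.

Let $D^*=\max_i\deg c_{i\alpha^*}$, and let $\bar c_i$ be the homogeneous part of degree $D^*$ of $c_{i\alpha^*}$. The $\bar c_i$ are not all zero. Put $n=m+l$. By~\eqref{eq:gap},
\[
 \deg_s\left(\frac{Q_i\circ f^n}{x^{\alpha^*}\circ f^l}-\bar c_i(y)\right)<D^*\qquad\text{for all $i$ and all $s\in U$.}
\]
Consequently, a homogeneous polynomial $\Phi$ on $\P^M$ vanishes at $c_X(f^n_*v_s)$ if and only if $\Phi(\bar c_0,\dots,\bar c_M)=0$ in $k[y]$. This condition does not depend on $s\in U$, which proves~(ii).
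\end{proof}

\subsection{Proof of Theorem B}
Suppose that $f^N$ is algebraically stable on a model $X$ with a birational morphism to $\P^d$. Take $n$ and $U$ from Lemma~\ref{lma:center}, and let $c$ be the common center.

The valuation $v_\1=-\deg$ is the order along a prime divisor of $X$. By stability, $f^N$ is regular at the center of $f^{n+Nj}_*v_\1$ for every $j\ge0$. In view of~\eqref{eq:center}, all iterates of $f^N$ are then regular at $c$.

Apply Proposition~\ref{prop:finite} to $g=f^N$ and to the valuations $f^n_*v_s$. We obtain
\begin{equation}\label{eq:final}
 \max_i\deg_s(Q_i\circ f^{n+Nj})=\sum_{l=1}^rm_{jl}\,\deg_s(\varphi_l\circ f^n)
 \qquad(s\in U,\ j\ge0).
\end{equation}
The $r$ functions $s\mapsto\deg_s(\varphi_l\circ f^n)$ are piecewise affine, with finitely many pieces. They are therefore all affine on some nonempty open set $U'\subset U$, and so is the left-hand side of~\eqref{eq:final} for every $j$.

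Divide by $4^{n+Nj}$ and let $j\to\infty$. By Lemma~\ref{lma:center}(i), the function $C$ is affine on $U'$. This contradicts Lemma~\ref{lma:convex}.\qed

\begin{remark}
The proof uses only that $-\deg$ is the order along a prime divisor of $X$. Theorem~B thus holds for every model on which the hyperplane at infinity is not contracted.
\end{remark}

\section{Proof of Theorem C}\label{sec:C}
Let $d=4$. Both statements come from degree functions for which $e_n=0$ for all $n\ge1$, so that the rotation is invisible.

\subsection{A stable compactification}
On $X=\P(1,1,4,16,64)$, with $\A^4=\{t\ne0\}$, the map $f$ is given by
\[
 [t:x_0:x_1:x_2:x_3]\mapsto[t^4:x_1:x_2:x_3:x_0t^{255}+P(x_1,x_2,x_3)].
\]
It is regular outside the point $p=[0:1:0:0:0]$. A prime divisor that meets $\A^4$ is mapped to another such divisor. The only other prime divisor is $\{t=0\}$, and its valuation is $-\wt$.

Lemma~\ref{lma:rec} applies to $w=\wt$ and gives $\wt(x_n)=4^n$ for all $n$. Hence every valuation $f^n_*(-\wt)$ takes the value $0$ on $x_1/x_0^4$. This function is regular at $p$ and vanishes there, so none of these valuations is centered at $p$. This proves~(a).

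\subsection{A change of coordinates}
Define a polynomial automorphism by
\[
 g(u_0,u_1,u_2,u_3)=(u_0,\ u_1,\ u_2+u_0^4,\ u_3+u_2^{16}),
\]
and let $w(Q)=\deg(Q\circ g)$. Then $w(x_0)=1$, and the leading forms of $x_1,x_2,x_3$ are $u_1$, $u_0^4$ and $u_2^{16}$. Lemma~\ref{lma:rec} gives $w(x_n)=4^{n-1}$ for $n\ge1$. The components of $g^{-1}\circ f^n$ are
\[
 x_n,\qquad x_{n+1},\qquad x_{n+2}-x_n^4,\qquad x_{n+3}-(x_{n+2}-x_n^4)^{16}.
\]
For $n\ge1$ their $w$-degrees are $4^{n-1}$, $4^n$, $4^{n+1}$ and $4^{n+3}$. This proves~(b).\qed

\begin{thebibliography}{BDJK}

\bibitem[BK]{BK} E.~Bedford and K.~Kim,
\emph{Linear recurrences in the degree sequences of monomial mappings},
Ergodic Theory Dynam. Systems \textbf{28} (2008).

\bibitem[BP]{BP} E.~Bedford and V.~Pambuccian,
\emph{Dynamics of shift-like polynomial diffeomorphisms of $\C^N$},
Conform. Geom. Dyn. \textbf{2} (1998).

\bibitem[BDJK]{BDJK} J.~Bell, J.~Diller, M.~Jonsson and H.~Krieger,
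\emph{Birational maps with transcendental dynamical degree},
arXiv:2107.04113.

\bibitem[BV]{BV} M.~Bellon and C.-M.~Viallet,
\emph{Algebraic entropy},
Comm. Math. Phys. \textbf{204} (1999).

\bibitem[DaF]{DaF} N.-B.~Dang and C.~Favre,
\emph{Spectral interpretations of dynamical degrees and applications},
Ann. of Math. \textbf{194} (2021).

\bibitem[DiF]{DF} J.~Diller and C.~Favre,
\emph{Dynamics of bimeromorphic maps of surfaces},
Amer. J. Math. \textbf{123} (2001).

\bibitem[Fa]{Favre} C.~Favre,
\emph{Les applications monomiales en deux dimensions},
Michigan Math. J. \textbf{51} (2003).

\bibitem[FJ]{FJ} C.~Favre and M.~Jonsson,
\emph{Dynamical compactifications of $\C^2$},
Ann. of Math. \textbf{173} (2011).

\bibitem[FS]{FS} J.~E.~Forn{\ae}ss and N.~Sibony,
\emph{Complex dynamics in higher dimension. II},
in Modern methods in complex analysis, Ann. of Math. Stud. \textbf{137}, 1995.

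\bibitem[FM]{FM} S.~Friedland and J.~Milnor,
\emph{Dynamical properties of plane polynomial automorphisms},
Ergodic Theory Dynam. Systems \textbf{9} (1989).

\bibitem[Fu]{Furter} J.-P.~Furter,
\emph{On the degree of iterates of automorphisms of the affine plane},
Manuscripta Math. \textbf{98} (1999).

\bibitem[HP]{HP} B.~Hasselblatt and J.~Propp,
\emph{Degree-growth of monomial maps},
Ergodic Theory Dynam. Systems \textbf{27} (2007).

\bibitem[Hu]{Hu} F.~Hu,
\emph{Degree growth of rational and meromorphic self-maps},
arXiv:2610.18094.

\bibitem[JW]{JW} M.~Jonsson and E.~Wulcan,
\emph{Stabilization of monomial maps},
Michigan Math. J. \textbf{60} (2011).

\bibitem[LR]{LR} J.~C.~Lagarias and E.~Rains,
\emph{Dynamics of a family of piecewise-linear area-preserving plane maps II. Invariant circles},
J. Difference Equ. Appl. \textbf{11} (2005).

\bibitem[Li]{Lin} J.-L.~Lin,
\emph{Algebraic stability and degree growth of monomial maps},
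Math. Z. \textbf{271} (2012).

\bibitem[ML]{ML} S.~MacLane,
\emph{A construction for absolute values in polynomial rings},
Trans. Amer. Math. Soc. \textbf{40} (1936).

\bibitem[Si]{Sibony} N.~Sibony,
\emph{Dynamique des applications rationnelles de $\P^k$},
Panor. Synth\`eses \textbf{8}, Soc. Math. France, 1999.

\end{thebibliography}
\end{document}
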